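\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\re}{Re}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\so}{\mathsf{o}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gO}{\mathrm{O}}

\begin{document}

\begin{center}
{\bfseries\LARGE Exact Distribution of the Singular Values\\[0.4ex]
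of Products of Real Random Matrices}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Products of complex Gaussian matrices have exactly solvable singular values.
The corresponding problem for real matrices has remained open, because the
real spherical function has no determinantal form. We determine the law of
every singular value of a product of any number of real Gaussian matrices of
any size. The generating function of the number of singular values below a
given level is a Pfaffian of explicit double contour integrals. The same
formula covers truncated orthogonal matrices, inverses and Brownian motion on
$\GL_n(\R)$, and it has a quaternion counterpart. It follows from a counting
formula which holds for general isotropic real ensembles and does not require
evaluating the spherical function. As applications we obtain Fredholm Pfaffians
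for the limit laws at the hard edge, and at the soft edge and in the bulk when
the number of factors is proportional to the size.

\medskip\noindent
{\bf Keywords:} products of random matrices; singular values; spherical
transform; Pfaffians

\medskip\noindent
{\bf MSC:} 60B20, 15B52, 43A90
\end{abstract}

\section{Introduction}

Much of what is known about the local statistics of random matrices was first
read off from formulas valid at finite matrix size. Products are a good
example. Let $X_1,\dots,X_M$ be independent $n\times n$ Gaussian matrices and
\begin{equation}\label{prod}
P=X_M\cdots X_1 .
\end{equation}
If the entries are complex, the squared singular values of $P$ form a
determinantal point process \cite{AKW,AIK} whose kernel is a double contour
integral \cite{KZ}. The same holds for truncated unitary matrices \cite{KKS}.
These formulas led to the Meijer G-kernel at the hard edge \cite{KZ}. They also
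led to the critical statistics which appear when $M$ is proportional to $n$, and
which connect random matrix behaviour with the Gaussian fluctuations of
finite-time Lyapunov exponents \cite{ABK,LWW,Ahn2}.

For real entries nothing comparable has been available beyond $M=1$; see
\cite{AI} and the introduction of \cite{KFI}. The obstacle is clearest in the
approach of Kieburg and K\"osters \cite{KK1,KK2}. The spherical transform of $P$
is a product of gamma functions in both cases. Inverting it involves the
spherical function, which is a ratio of determinants over $\mathbb C$ but not
over $\R$. Kieburg, Forrester and Ipsen \cite{KFI}, following \cite{FILZ},
recovered determinants by passing to $PAP^T$ with $A$ antisymmetric. That model
does not give the singular values of $P$. For these one knows the Lyapunov
exponents \cite{Ne}, global laws and normal approximations for very long
products \cite{HP,HJ}, global fluctuations in the Jacobi case \cite{Ahn1}, and
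supersymmetric integral representations \cite{Ki}. The closest exact results
are those of Ahn and Strahov \cite{AS}. They found joint densities for products
of truncations in which the additional factors act as rank one perturbations,
and a Pfaffian point process for two quaternion factors of this kind.

Here we solve the real problem for each individual singular value. Let $\cN(t)$
be the number of singular values of $P$ below $t$. We prove, for all $n$ and
$M$, that
\begin{equation}\label{intro}
\E\,\zeta^{\cN(t)}=\Pf[J+K],
\end{equation}
where $J$ is a fixed matrix with entries $0,\pm1$ and the entries of $K$ are
explicit double contour integrals. The ensemble enters only through one function
of one variable. For \eqref{prod} it is
\[
W(z)=t^{-z}\,2^{Mz/2}\,\Gamma\big(\tfrac{1+z}{2}\big)^{M+1}\,
\Gamma\big(\tfrac{n-z}{2}\big).
\]
Formula \eqref{intro} contains the level density and the law of the $k$-th
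singular value for every $k$.

Two observations lead to \eqref{intro}. The first is that the Plancherel density
of $\GL_n(\R)/\gO(n)$ is a Vandermonde determinant times a Schur Pfaffian. The
indicator that all singular values lie on one side of $t$ has a factorised
spherical transform. Parseval's identity and de Bruijn's formula \cite{dB} then
give a Pfaffian for the two extreme singular values. Schur's and de Bruijn's
identities have been combined in this way before, for instance for the Bures
ensemble \cite{FoK}.

The event $\cN(t)=p$ with $0<p<n$ is harder, since its indicator has no
spherical transform. The second observation is that one can place $p$
integration contours to the left of the unitary axis and $n-p$ to the right,
coupled only by a polynomial. This polynomial is the symbol of a differential
operator on $\GL_p(\R)\times\GL_{n-p}(\R)$. Since differential operators are
local, the integral sees only matrices with $\cN(t)=p$. A residue computation
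shows that the $n+1$ integrals add up to one, and this identifies each of them.
The shape of the integrand was suggested by the spherical Laplace transform on
ordered symmetric spaces \cite{FHO}, although the proof does not use that theory.

Section~\ref{sec:sph} recalls the harmonic analysis and states the counting
formula for isotropic ensembles, Theorem~\ref{thm:count}, which is proved in the
Appendix. Section~\ref{sec:gen} derives the Pfaffian formula,
Theorem~\ref{thm:pf}, and its quaternion counterpart. Section~\ref{sec:ex} treats
examples and the three scaling limits, Theorem~\ref{thm:lim}.
Section~\ref{sec:con} discusses what remains open.

\section{Spherical Transforms and the Counting Formula}\label{sec:sph}

Let $d^*g$ be Haar measure on $\GL_n(\R)$. We denote the singular values of $g$
by $\lambda_1\le\dots\le\lambda_n$ and put $\cN(t)=\#\{i:\lambda_i<t\}$. The
positive diagonal entries of the upper triangular factor in the QR decomposition
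of $g$ are $R_1(g),\dots,R_n(g)$. A random matrix is \emph{isotropic} if its law
is invariant under left and right multiplication by $\gO(n)$. The space of
smooth, compactly supported functions with this invariance is $\cD_n$.

We abbreviate $\int_{\sigma-i\infty}^{\sigma+i\infty}\frac{dz}{2\pi i}$ by
$\int_\sigma$, and set
\[
\Delta(z)=\prod_{i<j}(z_j-z_i),\qquad T(z)=\tan\frac{\pi z}{2},\qquad
\cT_p(z_1,\dots,z_p)=\Pf\big[T(z_i-z_j)\big]_{i,j=1}^p .
\]
For odd $p$ the matrix is bordered by a last column of ones, and $\cT_0=1$.
Schur's Pfaffian identity \cite{Sch} in the variables $e^{i\pi z_j}$ gives
\begin{equation}\label{schur}
\cT_p(z)=\pm\prod_{i<j}T(z_i-z_j),
\end{equation}
with a sign depending only on $p$.

\begin{definition}[Spherical Function and Spherical Transform]
For $z\in\mathbb C^n$ let
\[
\varphi_z(g)=\int_{\gO(n)}\prod_{i=1}^nR_i(gk)^{z_i-n+i}\,dk ,
\]
with $dk$ the normalised Haar measure. The spherical transform of $f\in\cD_n$ is
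$\hat f(z)=\int f\varphi_z\,d^*g$. That of an isotropic random matrix $g$ is
$\Phi(z)=\E\,\varphi_z(g)=\E\prod_iR_i(g)^{z_i-n+i}$.
\end{definition}

We use the following classical facts; see \cite[Chapters II and IV]{He} and
\cite[Chapters VII and XIV]{FaK}. The letter $C$ denotes nonzero constants whose
values will not matter.
\begin{itemize}
\item[(S1)] The function $\varphi_z(g)$ is entire and symmetric in $z$, and equals
$1$ at $z=(0,1,\dots,n-1)$. One has $|\varphi_z|\le\varphi_{\re z}$ and
$\varphi_z(g^{-1})=\varphi_{n-1-z}(g)$. The transform of a product of independent
isotropic matrices is the product of their transforms.
\item[(S2)] If $f\in\cD_n$, then $|\hat f(z)|\le C_{f,k}(1+|z|)^{-k}e^{\kappa|\re z|}$
for every $k$, where $\kappa$ depends only on a compact set containing the support
of $f$. For every real $\sigma$,
\[
f(g)=C\int_\sigma\!\cdots\!\int_\sigma\hat f(z)\,\varphi_z(g^{-1})\,\Delta(z)\cT_n(z),
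\qquad
\|f\|_2^2=C\int_{\re z_i=\frac{n-1}2}|\hat f|^2\,|\Delta\cT_n|\,|dz| .
\]
(The usual statement has $\sigma=\frac{n-1}2$. For other $\sigma$, multiply $f$ by
a power of $|\det g|$.)
\item[(S3)] For every symmetric polynomial $Q$ there is a differential operator $D$
on $\cD_n$ with $\widehat{Df}=Q\hat f$.
\item[(S4)] For $b\ge0$ and $\re z_i<0$, Gindikin's beta integral converges
absolutely and equals
\[
\int_{\|g\|<1}\det(1-g^Tg)^b\,\varphi_z(g^{-1})\,d^*g
=C\prod_{i=1}^n\frac{\Gamma(-z_i/2)}{\Gamma\big(b+\frac{n+1-z_i}2\big)} .
\]
\end{itemize}
Statements (S2) and (S3) also hold for $\GL_p(\R)\times\GL_q(\R)$, with symmetry
required within each of the two groups of variables.

Fix $0<\delta<1$ and put $\sigma_-=-\delta$, $\sigma_+=n-1+\delta$. With
$s_j=(-1)^{\lfloor j/2\rfloor}$, define
\[
w_-(z)=\frac{\Gamma(-z/2)}{2\,\Gamma\big(\frac{n+1-z}2\big)},\qquad
w_+(z)=s_{n-1}\,w_-(n-1-z),\qquad
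c_j=\frac{s_j}{\Gamma\big(1+\frac j2\big)\Gamma\big(\frac{n+1-j}2\big)} .
\]
In vertical strips, away from the poles, $w_\pm(z)=O(|z|^{-(n+1)/2})$. For an
antisymmetric function $A$ of $n$ variables and $p+q=n$, write
$z'=(z_1,\dots,z_p)$, $z''=(z_{p+1},\dots,z_n)$ and
\begin{equation}\label{Ip}
I_p(A)=\frac{(-1)^{n\lfloor q/2\rfloor}}{p!\,q!}
\underbrace{\int_{\sigma_-}\!\!\cdots\!\int_{\sigma_-}}_{z'}\;
\underbrace{\int_{\sigma_+}\!\!\cdots\!\int_{\sigma_+}}_{z''}
A(z)\,\cT_p(z')\,\cT_q(z'')\prod_{i\le p}w_-(z_i)\prod_{i>p}w_+(z_i).
\end{equation}

\begin{theorem}[Counting Formula for Isotropic Ensembles]\label{thm:count}
Let $g$ be isotropic with $\E\,\varphi_x(g)<\infty$ for all
$x\in\{\sigma_-,\sigma_+\}^n$. Set $Z_n=\prod_{j=0}^{n-1}c_j\,j!$ and
\[
A_t(z)=Z_n^{-1}\,t^{\,n(n-1)/2-\sum_iz_i}\,\Delta(z)\,\Phi(z).
\]
If the integrals \eqref{Ip} converge absolutely for $A=A_1$, then
\[
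\Prob(\cN(t)=p)=I_p(A_t)\qquad\text{for all }t>0\text{ and }0\le p\le n .
\]
\end{theorem}

The proof is in the Appendix. Both that proof and the Pfaffian formula rest on
a residue computation, which we carry out now.

Consider functions $F,G$ that are holomorphic near the strip
$\sigma_-\le\re z\le\sigma_+$ and are $O(|z|^{n/2-1})$ in it. For non-integer
$\sigma\in[\sigma_-,\sigma_+]$ define the forms
\[
a_\sigma(F)=\int_\sigma Fw_-,\qquad y_\sigma(F)=\int_\sigma Fw_-T,\qquad
\omega_\sigma(F,G)=\int_\sigma\!\int_\sigma (Fw_-)(z)\,(Gw_-)(\tilde z)\,T(z-\tilde z).
\]
Let $v_j(F)=c_jF(j)$ for $0\le j<n$, and
\[
\se_\sigma=\sum_{\substack{j\ \rm even\\ j<\sigma}}v_j,\qquad
\so_\sigma=\sum_{\substack{k\ \rm odd\\ k>\sigma}}v_k,\qquad
J_\sigma=\sum_{\substack{j\ {\rm even},\ k\ \rm odd\\ j<k<\sigma}}v_j\wedge v_k .
\]
Here $(\alpha\wedge\beta)(F,G)=\alpha(F)\beta(G)-\alpha(G)\beta(F)$. A subscript
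$\pm$ stands for $\sigma=\sigma_\pm$. Exponentials of forms are taken in the
exterior algebra, so that $e^{B}(F_0,\dots,F_{n-1})=\Pf[B(F_j,F_k)]$ for a
$2$-form $B$ and even $n$.

\begin{lemma}[Residue Identities]\label{lem:res}
For every such $\sigma$,
\begin{equation}\label{shift}
a_-=a_\sigma+\se_\sigma,\qquad y_+=y_\sigma+\so_\sigma,\qquad
\omega_-=\omega_\sigma-\se_\sigma\wedge y_\sigma+J_\sigma .
\end{equation}
Let $A(z)=\det[F_j(z_i)]$, with $F_0,\dots,F_{n-1}$ as above, and put
$B_\zeta=J_++(\zeta^2-1)\,\omega_-+(\zeta-1)\,a_-\wedge y_+$. Then
\begin{equation}\label{gen}
\sum_{p=0}^n\zeta^pI_p(A)=
\begin{cases}
e^{B_\zeta}(F_0,\dots,F_{n-1}),& n\text{ even},\\[2pt]
\big(e^{B_\zeta}\wedge(\se_++(\zeta-1)a_-)\big)(F_0,\dots,F_{n-1}),& n\text{ odd}.
\end{cases}
\end{equation}
In particular,
\begin{equation}\label{sum}
\sum_{p=0}^nI_p(A)=c_0\cdots c_{n-1}\,A(0,1,\dots,n-1).
\end{equation}
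\end{lemma}

\begin{proof}
By the reflection formula,
\[
w_-(z)=-\frac{\pi}{2\sin(\pi z/2)}\cdot
\frac1{\Gamma\big(1+\frac z2\big)\Gamma\big(\frac{n+1-z}2\big)} .
\]
The second factor is entire and invariant under $z\mapsto n-1-z$. Hence
$w_+=w_-T$ for even $n$, and $w_+=-w_-$ for odd $n$. In the strip, $w_-$ has poles
only at the even integers $j$, with residue $-c_j$. The function $w_-T$ has poles
only at the odd integers $k$, with residue $c_k$.

Let $\sigma$ increase. Then $a_\sigma$ jumps by $-v_j$ at even $j$, and $y_\sigma$
jumps by $v_k$ at odd $k$. In $\omega_\sigma$ we move the two lines alternately in
steps shorter than $1$, so that no pole of $T(z-\tilde z)$ is met. As $T$ is odd
and has period $2$, the jump of $\omega_\sigma$ at even $j$ is $v_j\wedge y_j$.
For $j<\sigma$ we have $y_j=y_\sigma-\sum_{k\ {\rm odd},\,j<k<\sigma}v_k$. Summing
the jumps gives \eqref{shift}.

Next let $a'(F)=\int_{\sigma_+}Fw_+$ and
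$\omega'(F,G)=(-1)^n\int_{\sigma_+}\!\int_{\sigma_+}(Fw_+)(z)(Gw_+)(\tilde z)T(z-\tilde z)$.
Expand $A$ along its first $p$ rows and apply de Bruijn's formula \cite{dB} to
each group of variables. This shows that $\sum_p\zeta^pI_p(A)$ is the value on
$(F_0,\dots,F_{n-1})$ of the degree $n$ part of
\begin{equation}\label{four}
e^{\zeta^2\omega_-}\wedge(1+\zeta a_-)\wedge e^{\omega'}\wedge(1+a').
\end{equation}

Suppose $n$ is even. Then $a'=y_+$. The addition formula
$T(z-\tilde z)(1+T(z)T(\tilde z))=T(z)-T(\tilde z)$ gives
$\omega_++\omega'=y_+\wedge a_+$. By \eqref{shift} at $\sigma_+$,
\[
\omega_-+\omega'=J_+-(a_++\se_+)\wedge y_+=J_+-a_-\wedge y_+ .
\]
The even part of \eqref{four} is therefore
$\exp(\zeta^2\omega_-+\omega'+\zeta a_-\wedge y_+)=e^{B_\zeta}$.

Suppose $n$ is odd. Then $a'=-a_+=\se_+-a_-$ and $\omega'=-\omega_+$, so that
$\omega_-+\omega'=J_+-\se_+\wedge y_+$. Put $\beta=\se_++(\zeta-1)a_-$. The odd
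part of \eqref{four} is
\[
e^{\zeta^2\omega_-+\omega'}\wedge\beta=e^{B_\zeta-\beta\wedge y_+}\wedge\beta
=e^{B_\zeta}\wedge\beta .
\]
This proves \eqref{gen}.

Finally let $\zeta=1$. The coefficients of $J_+$, with rows indexed by even $j$ and
columns by odd $k$, form an upper unitriangular matrix. For odd $n$ this is true
after adding the coefficients of $\se_+$ as a last column. So the $n$-form in
\eqref{gen} is $v_0\wedge\dots\wedge v_{n-1}$, which gives \eqref{sum}.
\end{proof}

\section{General Results for Ensembles of Product Type}\label{sec:gen}

We derive the Pfaffian formula in Subsection~\ref{sec:pf} and extend it to
infinite matrices in Subsection~\ref{sec:inf}. Quaternion matrices are treated in
Subsection~\ref{sec:quat}.

\subsection{The Pfaffian Formula}\label{sec:pf}

\begin{definition}[Ensembles of Product Type]\label{def:prod}
Let $m$ be holomorphic near the strip $\sigma_-\le\re z\le\sigma_+$, positive at its
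real points, and $O(|z|^{-n/2})$ in it. An isotropic matrix is of \emph{product
type with weight $m$} if its spherical transform converges absolutely whenever all
$z_i$ lie in the strip, and
\[
\Phi(z)=\prod_{i=1}^n\frac{m(z_i)}{m(i-1)} .
\]
\end{definition}

By (S1), weights multiply when independent matrices are multiplied, and the inverse
matrix has weight $m(n-1-z)$. The class is the real counterpart of the polynomial
ensembles of derivative type of \cite{KK1,KK2}.

\begin{definition}[The Pfaffian Attached to a Function $W$]\label{def:P}
Let $I\ni0$ be a finite interval of integers which starts at an even and ends at an
odd number. Let $W$ be a function on $I$ and on the line $\re z=-\delta$. For
$j\in I$ put
\begin{equation}\label{fj}
f_j(z)=(-1)^{j(j+1)/2}\,\frac{\cos(\pi z/2)}{j-z}\,\frac{W(z)}{W(j)}\times
\begin{cases}1,&j\ge0,\\ \zeta^{-1},&j<0,\end{cases}
\end{equation}
and
\[
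\mathsf a_j=\int_{-\delta}f_j,\qquad \mathsf y_j=\int_{-\delta}f_jT,\qquad
\mathsf w_{jk}=\int_{-\delta}\int_{-\delta}f_j(z)\,f_k(\tilde z)\,T(z-\tilde z).
\]
Let $\so$ be the indicator vector of the positive odd indices, and $\se$ that of the
negative even indices. Let $J$ be the antisymmetric matrix whose entry $J_{jk}$,
$j<k$, is $1$ if $j$ is even and $k$ is odd, and $0$ otherwise. We define
\begin{equation}\label{Pdef}
\cP(W,I;\zeta)=\Pf[J+K]_{j,k\in I},\qquad
K=(\zeta^2-1)\,\mathsf w+(\zeta-1)\big(\mathsf a\wedge(\mathsf y+\so)-\se\wedge\mathsf y\big),
\end{equation}
where $(\alpha\wedge\beta)_{jk}=\alpha_j\beta_k-\alpha_k\beta_j$.
\end{definition}

The following is our main result. Its basic case is $h=0$, where there are no
negative indices and $\se=0$. The other values of $h$ recentre the formula in the
bulk of the spectrum.

\begin{theorem}[Counting Statistics of the Singular Values]\label{thm:pf}
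Let $g$ be of product type with weight $m$, let $t>0$, and put
\begin{equation}\label{W}
W(z)=t^{-z}\,m(z)\,\Gamma\Big(\frac{1+z}2\Big)\Gamma\Big(\frac{n-z}2\Big),
\end{equation}
with the convention $1/W(n)=0$. Let $n'$ be the even one of $n$ and $n+1$. Then for
every even $h$ with $0\le h<n$,
\begin{equation}\label{main}
\E\,\zeta^{\cN(t)-h}=\cP\big(W(h+\cdot),\,\{-h,\dots,n'-1-h\};\,\zeta\big).
\end{equation}
\end{theorem}

\begin{proof}
For $0\le j<n$ let
\[
F_j(z)=\frac{m(z)\,t^{-z}}{c_j\,m(j)\,t^{-j}}\prod_{0\le k<n,\ k\ne j}\frac{k-z}{k-j}.
\]
Then $F_j=O(|z|^{n/2-1})$ and $v_k(F_j)=\delta_{jk}$. Both $\det[F_j(z_i)]$ and
$A_t(z)$ are multiples of $\Delta(z)\prod_im(z_i)t^{-z_i}$, and they agree at
$(0,\dots,n-1)$. So they are equal. Since $F_jw_\pm=O(|z|^{-3/2})$,
Theorem~\ref{thm:count} applies, and $\E\,\zeta^{\cN(t)}$ is given by \eqref{gen}.

The duplication and reflection formulas give
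\begin{align*}
w_-(z)\prod_{k=0}^{n-1}(k-z)&=\frac{2^{n-1}}\pi\cos\Big(\frac{\pi z}2\Big)\,
\Gamma\Big(\frac{1+z}2\Big)\Gamma\Big(\frac{n-z}2\Big),\\
c_j\prod_{k\ne j}(k-j)&=\frac{2^{n-1}}\pi(-1)^{j(j+1)/2}\,
\Gamma\Big(\frac{1+j}2\Big)\Gamma\Big(\frac{n-j}2\Big).
\end{align*}
Thus $F_jw_-$ is the function $f_j$ of \eqref{fj}, formed with \eqref{W}.

Insert \eqref{shift} with $\sigma=h-\delta$ into $B_\zeta$. Write
$J_+=J_\sigma+\se_\sigma\wedge\so_\sigma+J'$, where $J'$ involves only indices
$\ge h$. We obtain
\[
B_\zeta=\zeta^2J_\sigma+\zeta\,\se_\sigma\wedge\so_\sigma+J'
+(\zeta^2-1)\,\omega_\sigma
+(\zeta-1)\big(a_\sigma\wedge(y_\sigma+\so_\sigma)-\zeta\,\se_\sigma\wedge y_\sigma\big).
\]
For odd $n$, the matrix $[B_\zeta(F_j,F_k)]$ has to be bordered by the values of
\[
\se_++(\zeta-1)a_-=\zeta\,\se_\sigma+(\se_+-\se_\sigma)+(\zeta-1)a_\sigma .
\]
This is exactly the column which the preceding display assigns to an additional odd
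index $n$ with $f_n=0$.

Now divide the rows and columns with index below $h$ by $\zeta$. This divides the
Pfaffian by $\zeta^h$. Then shift $j,k,z,\tilde z$ by $h$. The shift leaves $T$
unchanged and multiplies each of $(-1)^{j(j+1)/2}$ and $\cos(\pi z/2)$ by
$(-1)^{h/2}$. The resulting matrix is the one in \eqref{Pdef}.
\end{proof}

\begin{corollary}[Individual Singular Values and Level Density]\label{cor:ind}
Take $h=0$ and write $\cP(\zeta)$ for the polynomial on the right of \eqref{main}.
Then
\[
\Prob(\lambda_k\ge t)=\sum_{p=0}^{k-1}\frac{\cP^{(p)}(0)}{p!}\qquad(1\le k\le n).
\]
In particular $\Prob(\lambda_1\ge t)=\Pf[J-\mathsf w-\mathsf a\wedge(\mathsf y+\so)]$.
The integrated level density is
\[
\E\,\cN(t)=\sum_{j=0}^{n'-2}\big(2\mathsf w+\mathsf a\wedge(\mathsf y+\so)\big)_{j,j+1}.
\]
\end{corollary}

\begin{proof}
The first formula holds because $\lambda_k\ge t$ means $\cN(t)<k$. For the last one,
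subtract from each odd row and column $k\ge3$ the original row and column $k-2$. This
turns $J$ into the standard symplectic matrix. The part of $\Pf[J+K]$ which is linear
in $K$ is therefore $\sum_i(K_{2i,2i+1}-K_{2i,2i-1})=\sum_jK_{j,j+1}$, where
$K_{0,-1}=0$. Now differentiate at $\zeta=1$.
\end{proof}

\subsection{Fredholm Pfaffians}\label{sec:inf}

\begin{lemma}[Infinite Index Sets]\label{lem:inf}
Let $I$ be $\mathbb N_0$ or $\Z$. Let $I_r\subset I$ be intervals as in
Definition~\ref{def:P} which eventually contain any given element of $I$. Suppose that
$W_r\to W$ pointwise on $I$ and on the line $\re z=-\delta$. Suppose also that, for some
$C,c>0$ and all large $r$,
\begin{equation}\label{dom}
|\cos(\pi z/2)\,W_r(z)|\le Ce^{-c|z|}\quad(\re z=-\delta),\qquad
|1/W_r(j)|\le Ce^{-|j|}\quad(j\in I_r).
\end{equation}
Then $\cP(W_r,I_r;\zeta)$ converges locally uniformly in $\zeta\ne0$. The limit depends
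only on $W$ and $I$, and we denote it by $\cP(W,I;\zeta)$.
\end{lemma}

The choice $W_r=W$ shows that $\cP(W,I;\zeta)$ is the limit of its finite sections.

\begin{proof}
Subtract from each odd row and column $k\ge3$ the original row and column $k-2$.
Likewise subtract from each even one $j\le-4$ the original one $j+2$. The Pfaffian does
not change. The vectors $\so$ and $\se$ now have at most one nonzero entry each. The
matrix $J$ becomes the standard symplectic matrix $J_0$ with blocks $\{2i,2i+1\}$, apart
from the entries $(-2,1)$ and $(1,-2)$.

Hence the full matrix is $J_0+K'$. Its entries converge by dominated convergence, and
$|K'_{jk}|\le C_1^2e^{-|j|-|k|}$ locally uniformly in $\zeta\neq0$. We have
$\Pf[J_0+K']=\sum_S\Pf K'_S$, where $S$ runs over the unions of blocks. Hadamard's
inequality gives $|\Pf K'_S|\le|S|^{|S|/4}\prod_{j\in S}C_1e^{-|j|}$. The sum of these
bounds over all $S\subset\Z$ with $|S|=l$ is at most $l^{l/4}C_2^l/l!$. This is summable
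in $l$, so we may pass to the limit term by term.
\end{proof}

\subsection{Quaternion Matrices}\label{sec:quat}

The method also applies to $\GL_n(\mathbb H)$, where it is simpler. Here isotropy refers
to $\mathrm{Sp}(n)$, and we put
$\varphi_u(g)=\int_{\mathrm{Sp}(n)}\prod_iR_i(gk)^{2u_i-4(n-i)}dk$,
$\sigma_-=-\delta$ and $\sigma_+=2n-2+\delta$. Product type is defined as before, with
$\Phi(u)=\prod_im(u_i)/m(2i-2)$ and $m(u)=O(|u|^{1-2n})$. A product of $M$ square
quaternion Gaussian matrices has weight $\Gamma(u+2)^M$, up to scaling.

\begin{theorem}[Counting Statistics in the Quaternion Case]\label{thm:quat}
Let $w(u)=1/\prod_{l=0}^{2n-2}(u-l)$, and for $0\le j,k<2n$ let
\[
B^\pm_{jk}=\int_{\sigma_\pm}\big(u^j(u+1)^k-u^k(u+1)^j\big)\,t^{-2u}\,m(u)\,w(u).
\]
For a quaternion matrix of product type with weight $m$,
\[
\E\,\zeta^{\cN(t)}=\frac{\Pf[B^+-\zeta B^-]}{\Pf[B^+-B^-]} .
\]
\end{theorem}

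The proof is in Subsection~\ref{app:quat}.

\section{Examples}\label{sec:ex}

\subsection{Gaussian and Truncated Orthogonal Matrices}

Let $X_l$ be independent real standard Gaussian matrices of size
$(n+\nu_l)\times(n+\nu_{l-1})$, with $\nu_0=0$ and $\nu_l\ge0$. The singular values of
$P=X_M\cdots X_1$ are distributed as those of a product of $M$ independent isotropic
$n\times n$ matrices, the $l$-th of which has the singular values of an
$(n+\nu_l)\times n$ Gaussian matrix \cite{IK}. We identify $P$ with this product. In
the $l$-th factor the $R_i$ are independent $\chi$ variables with $n+\nu_l-i+1$ degrees
of freedom. So $P$ is of product type with
\begin{equation}\label{mG}
m(z)=\prod_{l=1}^M2^{z/2}\,\Gamma\Big(\frac{1+\nu_l+z}2\Big).
\end{equation}

Now write an $(n+\nu+L)\times n$ Gaussian matrix as a Haar frame times its independent
polar part, and keep the first $n+\nu$ rows. By (S1) and \eqref{mG}, an
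$(n+\nu)\times n$ block of a Haar matrix in $\gO(n+\nu+L)$ contributes the factor
\[
\Gamma\Big(\frac{1+\nu+z}2\Big)\Big/\,\Gamma\Big(\frac{1+\nu+L+z}2\Big)=O(|z|^{-L/2})
\]
to the weight. The heat kernel of $\GL_n(\R)/\gO(n)$ at a suitably normalised time
$\tau$ contributes $\exp[\tau(z-\frac{n-1}2)^2]$. Theorem~\ref{thm:pf} thus applies to
any product of such matrices and their inverses. The only restriction is that
$\sum_lL_l\ge n$ if all the factors are truncations or their inverses.

\begin{remark}
As a check, take a single $2\times2$ Gaussian matrix. Theorem~\ref{thm:pf} gives
$\Prob(\cN(t)=2)=\mathsf w_{01}$ and
$\Prob(\cN(t)=1)=\mathsf a_0(1+\mathsf y_1)-\mathsf a_1\mathsf y_0$. As $t\to0$, the first
residues to the left of the contour give $t^4/6+o(t^4)$ and
$\sqrt{\pi/2}\,(t-t^3/2)+o(t^3)$. Both agree with direct integration of the density
$(\lambda_2^2-\lambda_1^2)e^{-(\lambda_1^2+\lambda_2^2)/2}$.
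\end{remark}

\subsection{The Hard Edge and the Critical Regime}

The three limits below are the real counterparts of the laws governed by the Meijer
G-kernel \cite{KZ} and by the critical edge and bulk kernels \cite{ABK,LWW}. We write
$\psi=\Gamma'/\Gamma$. The hard edge for $M=1$ is classical \cite{Ed}.

\begin{theorem}[Scaling Limits for Real Gaussian Products]\label{thm:lim}
Let $n\to\infty$. In each of the following cases the count $N$ converges in distribution
to an integer-valued random variable with generating function $\cP(W,I;\zeta)$.
\begin{enumerate}
\item {\rm Hard edge.} Let $M\ge2$, the $\nu_l$ and $x>0$ be fixed, and let
$N=\cN(2^{(M+1)/2}x/\sqrt n)$. Then
\[
W(z)=x^{-z}\prod_{l=0}^M\Gamma\Big(\frac{1+\nu_l+z}2\Big),\qquad I=\mathbb N_0 .
\]
\item {\rm Critical soft edge.} Let all $\nu_l=0$, $M/n\to\gamma\in(0,\infty)$ and
$x\in\R$. Let $N$ be the number of singular values above $t$, where
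$\log t=\frac M2\log2+\frac{M+1}2\psi(\frac n2)+x$. Then
\[
W(z)=e^{\gamma z^2/4+xz}\,\Gamma\Big(\frac{1+z}2\Big),\qquad I=\mathbb N_0 .
\]
\item {\rm Critical bulk.} Let all $\nu_l=0$ and $x\in\R$. Let $h$ be even with
$h\to\infty$, $n-h\to\infty$ and $M/h\to\gamma\in(0,\infty)$. Let $N=\cN(t)-h$, where
$\log t=\frac M2\log2+\frac{M+1}2\psi(\frac{h+1}2)-\frac12\psi(\frac{n-h}2)+x$. Then
\[
W(z)=e^{\gamma z^2/4-xz},\qquad I=\Z .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We apply Theorem~\ref{thm:pf} to $P$ in cases 1 and 3, and to $P^{-1}$ at level $1/t$ in
case 2. Constant factors in $W$ do not affect $\cP$. With
$G_a(z)=e^{-z\psi(a)/2}\,\Gamma(a+\frac z2)/\Gamma(a)$, the functions in \eqref{main} may
be taken to be
\begin{align*}
&\text{case 1:}& W_n(z)&=W(z)\,(n/2)^{z/2}\,\Gamma\big(\tfrac{n-z}2\big)/\Gamma\big(\tfrac n2\big),\\
&\text{case 2:}& W_n(z)&=e^{xz}\,\Gamma\big(\tfrac{1+z}2\big)\,G_{n/2}(-z)^{M+1},\\
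&\text{case 3:}& W_n(z)&=e^{-xz}\,G_{(h+1)/2}(z)^{M+1}\,G_{(n-h)/2}(-z).
\end{align*}
For fixed $z$ we have $\log G_a(z)=z^2/(8a)+O(a^{-2})$ as $a\to\infty$. Hence $W_n\to W$
pointwise in all three cases.

We check \eqref{dom}. On the real axis $\log W_n$ is convex, and its limit grows faster
than linearly along $I$. This gives the second bound. For the first bound in case 1, note
that $W_n/W$ is uniformly bounded on the contour. Moreover $\cos(\pi z/2)W(z)$ decays
there like a power of $|z|$ times $e^{-(M-1)\pi|z|/4}$. In cases 2 and 3 we use, for
$a\ge1$ and real $b$,
\[
\Big|\frac{\Gamma(a+ib)}{\Gamma(a)}\Big|^2
=\prod_{k\ge0}\Big(1+\frac{b^2}{(a+k)^2}\Big)^{-1}
\le\exp\Big(-\frac15\min\Big(\frac{b^2}a,|b|\Big)\Big).
\]
The inequality follows by keeping the first $\lceil\max(a,|b|)\rceil$ factors. In the
factor raised to the power $M+1$, the parameter $a$ is of order $M$. At $z=-\delta+iy$
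that factor is therefore at most $C\exp(-c\min(y^2,M|y|))\le C'e^{-2|y|}$ for large $n$.
The other factors of $W_n$ are bounded on the contour, and
$|\cos(\pi z/2)|\le e^{\pi|y|/2}$.

By Lemma~\ref{lem:inf} the generating functions converge uniformly on $|\zeta|=1$.
L\'evy's continuity theorem finishes the proof.
\end{proof}

These limits define genuine distributions for the individual singular values, as we now
show.

\begin{proposition}[No Loss of Mass]
For each fixed $k$, the variables $\log(\sqrt n\,\lambda_k)$ in case 1,
$\log(\lambda_{n+1-k}/t)$ in case 2, and $\log(\lambda_{h+k}/t)$ in case 3 converge in
distribution to finite random variables.
\end{proposition}

\begin{proof}
The distribution functions converge by Theorem~\ref{thm:lim}, so only tightness is
needed. In case 3, replacing $h$ by $h+2$ changes the centring of $\log t$ by
$\gamma+o(1)$. The proof above allows $x$ to be replaced by a convergent sequence. So the
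limiting count at $x+\gamma$ is distributed as the one at $x$ plus $2$. It therefore tends
to $\pm\infty$ as $x\to\pm\infty$, which is tightness.

For the edges we use an argument in the spirit of Olshanski and Vershik \cite{OV}. Let
$g=P^{-1}$ in case 1 and $g=n^{-M/2}P$ in case 2. Let $x_1\ge x_2\ge\dots$ be the
eigenvalues of $g^Tg/n$. We must show that each $x_k$ is tight in $(0,\infty)$.

The Cholesky pivots of $g^Tg$ are the $R_l(g)^2$. In case 1, $R_l(g)^{-2}$ is distributed as
a product of independent $\chi^2$ variables with $l+\nu_1,\dots,l+\nu_M$ degrees of
freedom. In case 2, $\log R_l(g)^2$ converges to a normal variable with mean $-\gamma l$
and variance $2\gamma$. In both cases the limiting pivots are positive, and they tend to
$0$ in probability as $l\to\infty$.

The $l\times l$ corner of $g^Tg$ is distributed as $\sum_ix_i\xi_i\xi_i^T$, up to
congruence by a matrix that tends to the identity. Here the $\xi_i$ are independent
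standard Gaussian vectors in $\R^l$, independent of the $x_i$. The case $l=1$ and the
Paley--Zygmund inequality show that $\sum_ix_i$ is tight. Along a subsequence, $(x_i)$ and
$\sum_ix_i$ then converge jointly to $(x_i^*)$ and $\theta+\sum_ix_i^*$, with
$\theta\ge0$. The corner converges to $\theta\cdot1+\sum_ix_i^*\xi_i\xi_i^T$. All its
pivots are at least $\theta$, so $\theta=0$ almost surely. The corner is nonsingular, so
$x_l^*>0$ almost surely.
\end{proof}

For example, the largest singular value of a product of $M\sim\gamma n$ real Gaussian
matrices has the limiting distribution function
\[
x\longmapsto\cP\big(e^{\gamma z^2/4+xz}\,\Gamma(\tfrac{1+z}2),\ \mathbb N_0;\ 0\big)
\]
in the scaling of case 2.

\section{Conclusions}\label{sec:con}

The number of singular values of an isotropic real matrix below a given level has a law
that can be read off from the spherical transform, without evaluating the spherical
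function. When the transform factorises, this law is a Pfaffian. Together with the known
complex case, the law of each singular value of a Gaussian product is now explicit in all
three of Dyson's symmetry classes.

Our formulas involve one level $t$ at a time. They do not give the joint law of several
singular values, and we do not claim that the singular values form a Pfaffian point
process. The support argument of Subsection~\ref{app:supp} works with two diagonal
blocks. With three blocks, the singular values of the middle one no longer control how
many singular values lie in an interval, so a new idea seems to be needed. One also
expects the critical edge law to tend to the GOE Tracy--Widom law as $\gamma\to0$. We have
not carried out that asymptotic analysis.

\appendix
\section{Appendix}

We prove Theorem~\ref{thm:count} in three steps, and then adapt the proof to quaternion
matrices. For $f\in\cD_n$ put
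\[
S_p(f)=Z_n^{-1}I_p(\Delta\hat f).
\]
Let $\Omega_p$ be the open set of matrices with $p$ singular values below $1$ and
$q=n-p$ singular values above $1$.

\subsection{A support property}\label{app:supp}

\begin{lemma}\label{lem:supp}
If $f\in\cD_n$ vanishes on $\Omega_p$, then $S_p(f)=0$.
\end{lemma}

\begin{proof}
Write $g=k\left[\begin{smallmatrix}g_1&Y\\0&g_2\end{smallmatrix}\right]$ with
$k\in\gO(n)$, $g_1\in\GL_p(\R)$ and $g_2\in\GL_q(\R)$. If $p$ or $q$ is zero, the
corresponding block is absent. Haar measure is the image of $dk\,d^*g_1\,d^*g_2\,dY$
multiplied by powers of $|\det g_1|$ and $|\det g_2|$. The list of the $R_i(g)$ is that of
$g_1$ followed by that of $g_2$. Hence there are exponents $\alpha_1,\alpha_2$,
independent of $z$, such that
\[
F(g_1,g_2)=C\,|\det g_1|^{\alpha_1}|\det g_2|^{\alpha_2}
\int f\Big(\begin{bmatrix}g_1&Y\\0&g_2\end{bmatrix}\Big)\,dY
\]
satisfies
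\[
\hat f(z)=\int F(g_1,g_2)\prod_{i=1}^pR_i(g_1)^{z_i-p+i}
\prod_{i=1}^qR_i(g_2)^{(z_{p+i}-p)-q+i}\,d^*g_1\,d^*g_2 .
\]
The function $F$ is smooth, compactly supported and bi-invariant under
$\gO(p)\times\gO(q)$. So $\hat f(z)=\hat F(z',z''-p)$, where $\hat F$ is the spherical
transform on $\GL_p(\R)\times\GL_q(\R)$.

We have $\Delta(z)=\Delta(z')\Delta(z'')Q(z)$ with $Q(z)=\prod_{i\le p<j}(z_j-z_i)$. This
polynomial is symmetric in $z'$ and in $z''$. By (S3) there is a differential operator $D$
with $Q(z)\hat f(z)=\widehat{DF}(z',z''-p)$. Let
$U=\{\|g_1\|<1,\ \|g_2^{-1}\|<1\}$ and consider
\begin{equation}\label{levi}
\int_U(DF)(g_1,g_2)\,\det(1-g_1^Tg_1)^{q/2}\,
\det\big(1-(g_2^Tg_2)^{-1}\big)^{p/2}\,d^*g_1\,d^*g_2 .
\end{equation}
Insert the inversion formula (S2) for $DF$, with $z'$ on the line $\sigma_-$ and $z''$ on
the line $\sigma_+$. All integrals converge absolutely, by (S1), (S2) and (S4). In size
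$p$ and with $b=q/2$, (S4) evaluates the $g_1$ integral as $C\prod_{i\le p}w_-(z_i)$. In
the $g_2$ integral substitute $g_2\mapsto g_2^{-1}$. By (S1) this changes the spectral
parameter $z''-p$ into $q-1-(z''-p)=n-1-z''$. In size $q$ and with $b=p/2$, (S4) then
gives $C\prod_{i>p}w_+(z_i)$. Thus \eqref{levi} is a nonzero multiple of $S_p(f)$.

Now let $(g_1,g_2)\in U$, and let $Y$ be arbitrary. The block triangular matrix strictly
contracts the span of the first $p$ coordinate vectors. Its transpose strictly expands the
span of the last $q$. By the min-max principle the matrix lies in $\Omega_p$. Hence $F$
vanishes on the open set $U$. So does $DF$, and \eqref{levi} is zero.
\end{proof}

\subsection{An $L^2$ bound}

The next lemma excludes contributions to $S_p$ that are concentrated on the boundary of
$\Omega_p$.

\begin{lemma}\label{lem:L2}
For $f\in\cD_n$ supported in a fixed compact set, $|S_p(f)|\le C\|f\|_2$.
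\end{lemma}

\begin{proof}
For $i<j$ let $d_{ij}=(z_j-z_i)/2$, and put
\[
H(z)=\hat f(z)\prod_{i<j}\frac{\Gamma(d_{ij}+\frac12)}{\Gamma(d_{ij})} .
\]
The product is holomorphic and polynomially bounded where all $\re d_{ij}\ge0$. We use the
identities
\begin{equation}\label{split}
d\tan\pi d=-\frac{\Gamma(d+\frac12)}{\Gamma(d)}\cdot\frac{\Gamma(\frac12-d)}{\Gamma(-d)},
\qquad
d=\frac{\Gamma(d+\frac12)}{\Gamma(d)}\cdot\frac{\Gamma(d+1)}{\Gamma(d+\frac12)} ,
\end{equation}
the first for two variables on the same line and the second for two on different lines.
Together with \eqref{schur}, they show that the integrand of $S_p(f)$ is $H(z)$ times a
function bounded by
\[
C\prod_{i<j}(1+|d_{ij}|)^{1/2}\prod_i(1+|z_i|)^{-(n+1)/2}\le C\prod_i(1+|z_i|)^{-1}.
\]
This is square integrable. By the Cauchy--Schwarz inequality it remains to bound the $L^2$
norm of $H$ on the contour.

Write the real part of the contour as $\frac{n-1}2+\eta$, so that
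$\eta_1\le\dots\le\eta_n$. The $L^2(\R^n)$-valued function
$\tau\mapsto H(\frac{n-1}2+\tau\eta+i\,\cdot\,)$ is holomorphic for $\re\tau\ge0$. Its norm
$\rho(\tau)$ depends only on $\re\tau$. By the three lines theorem, $\log\rho$ is convex on
$[0,\infty)$. By (S2), $\rho(\tau)\le C_fe^{\kappa|\eta|\tau}$, so the slope of $\log\rho$
never exceeds $\kappa|\eta|$. Therefore $\rho(1)\le e^{\kappa|\eta|}\rho(0)$. Finally
$\rho(0)=C\|f\|_2$, by the first identity in \eqref{split} and the Plancherel formula in
(S2).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:count}}\label{app:proof}

Let $f\in\cD_n$. By (S2) and the classical Paley--Wiener theorem, $\Delta\hat f$ is the
Fourier--Laplace transform of an antisymmetric function in $C_c^\infty(\R^n)$. Such a
function is a limit in $C_c^\infty(\R^n)$ of linear combinations of determinants of
one-variable functions. Both sides of \eqref{sum} are continuous under this convergence.
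So \eqref{sum} holds for $A=\Delta\hat f$, and it reads
\begin{equation}\label{total}
\sum_{p=0}^nS_p(f)=\hat f(0,\dots,n-1)=\int f\,d^*g .
\end{equation}

Suppose first that $f$ is supported in a single set $\Omega_{p'}$. Then
Lemma~\ref{lem:supp} and \eqref{total} give
\begin{equation}\label{goal}
S_p(f)=\int_{\Omega_p}f\,d^*g\qquad(0\le p\le n).
\end{equation}
By linearity, \eqref{goal} holds whenever $f$ vanishes near the null set
$\{\det(1-g^Tg)=0\}$. Any $f\in\cD_n$ is an $L^2$ limit of such functions with support in
that of $f$: multiply $f$ by smooth cutoffs in $\det(1-g^Tg)$. By Lemma~\ref{lem:L2},
\eqref{goal} holds for all $f\in\cD_n$.

Now let $g$ be as in the theorem. Let $g'$ be independent of $g$, with probability density
$f'\in\cD_n$. Let $E_r$ be the event $\|g\|,\|g^{-1}\|\le r$. The law of $g'g/t$ restricted
to $E_r$ has a density in $\cD_n$, whose transform is
\[
t^{\,n(n-1)/2-\sum_iz_i}\,\hat f'(z)\,\E[\varphi_z(g);E_r].
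\]
Apply \eqref{goal} and let $r\to\infty$. On the contours $\hat f'$ decays rapidly, and the
last factor is bounded by $\E\,\varphi_{\re z}(g)$. Hence
$\Prob(g'g/t\in\Omega_p)=I_p(\hat f'A_t)$.

Next let the support of $f'$ shrink to $\gO(n)$. Then $\hat f'\to1$ boundedly on the
contours, and the right side tends to $I_p(A_t)$. The left side tends to
$\Prob(\cN(t)=p)$, unless $t$ is an atom of some $\lambda_k$. This proves the theorem for
all but countably many $t$. Since $I_p(A_t)$ is continuous in $t$ and
$\Prob(\cN(t)\ge k)$ is monotone in $t$, the theorem holds for all $t$.\qed

\subsection{Proof of Theorem~\ref{thm:quat}}\label{app:quat}

Over $\mathbb H$, statements (S1)--(S4) hold with the following changes \cite{He,FaK}. The
function $\varphi_u$ equals $1$ at $u=(0,2,\dots,2n-2)$, and
$\varphi_u(g^{-1})=\varphi_{2n-2-u}(g)$. The unitary axis is $\re u_i=n-1$. The density
$\Delta\cT_n$ is replaced by
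\[
\Pi(u)=\prod_{i<j}d_{ij}^2(d_{ij}^2-1),\qquad d_{ij}=u_j-u_i .
\]
The right side of (S4) becomes $C\prod_i\Gamma(-u_i)/\Gamma(b+2n-1-u_i)$, where the
determinant is the product of the $n$ real eigenvalues. Put
\[
S_p(f)=C_0\,\frac{(-1)^p}{p!\,q!}\int\hat f(u)\,\Pi(u)\prod_{i=1}^nw(u_i),
\]
with $p$ variables on the line $\sigma_-$ and $q$ on the line $\sigma_+$.

In $\sum_pS_p(f)$ every variable runs around the poles $0,1,\dots,2n-2$. The polynomial
$\Pi$ vanishes when two variables differ by $0$ or $\pm1$. So only the permutations of
$(0,2,\dots,2n-2)$ contribute, and we can choose $C_0$ so that $\sum_pS_p(f)=\int f\,d^*g$.

The proof of Lemma~\ref{lem:supp} applies with $Q=\prod_{i\le p<j}d_{ij}^2(d_{ij}^2-1)$,
with the shift $u''-2p$, and with the exponents $2q$ and $2p$ in \eqref{levi}. Indeed the two
beta integrals then give $\Gamma(-u)/\Gamma(2n-1-u)=-w(u)$ and
$\Gamma(u-2n+2)/\Gamma(u+1)=w(u)$. The proof of Lemma~\ref{lem:L2} applies with
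$H=\hat f\prod_{i<j}d_{ij}(d_{ij}+1)$, since the remaining factor of the integrand is again
$O(\prod_i(1+|u_i|)^{-1})$. Subsection~\ref{app:proof} then shows that $\E\,\zeta^{\cN(t)}$
is a constant multiple, independent of $\zeta$, of
\[
\frac1{n!}\Big(\int_{\sigma_+}-\;\zeta\int_{\sigma_-}\Big)^{\!n}\;
\Pi(u)\prod_{i=1}^nt^{-2u_i}\,m(u_i)\,w(u_i).
\]
Now $\Pi(u)$ is the Vandermonde determinant of the $2n$ points
$u_1,u_1+1,\dots,u_n,u_n+1$. By de Bruijn's formula the integral equals
$\Pf[B^+-\zeta B^-]$. Setting $\zeta=1$ determines the constant.\qed

\end{document}
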